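# Permanent trapping and survival probability of a classical atom in a superintense laser field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time fate of the electron in the one-dimensional soft-Coulomb atom driven by a superintense field of amplitude $E_0$ and frequency $\omega$. We prove that the sign of a corrected Kramers–Henneberger energy decides between permanent trapping and ionization, except in a layer of width $\exp[-c(E_0\omega^2)^{1/4}]$. The trapped region is bounded by an invariant curve, and its area is at least the inverse square root of this width. We deduce the asymptotic survival probability after a long plateau, including its prefactor and its dependence on the carrier phase. We also show that the distance and energy criteria for ionization are asymptotically inequivalent, even with a ramp-down.

## I. Introduction

An atom in a very strong laser field can become harder to ionize as the field grows. This effect, known as stabilization, has a long theoretical history [1] and has recently been observed in a cold-atom emulator [2]. It also appears in classical simulations [3,4].

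Norman, Chandre, Uzer and Wang [5] analyzed the classical effect for the soft-Coulomb atom at $\omega=0.8$. They found numerically that three periodic orbits organize a trapping region, made of elliptic islands and of a chaotic tangle which holds electrons for a finite time. They attributed the decrease of the ionization probability to the growth of this region with $E_0$. Our purpose is to turn this picture into theorems, valid at every frequency and for plateaus of unlimited length, when the amplitude is large.

Other classical work relies on approximate maps [6–8] or on numerical continuation of periodic orbits [9]. In particular, Shepelyansky [8] found an exponentially small energy exchange, numerically and heuristically, in a model with a centrifugal barrier. The closest rigorous result that we know is due to Floriani, Dubois and Chandre [10], who bound the error of the Kramers–Henneberger (KH) approximation over finite times. Their bounds deteriorate with the pulse length and are weakest where the electron meets the ion. For quantum pulses of fixed length, Fring, Kostrykin and Schrader [11] showed that the limit $E_0\to\infty$ is governed by the momentum and displacement which the pulse gives to a free electron (see also Ref. [12]). None of these works locates the ionization threshold for all times or gives the survival probability after a long plateau.

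Our tools are Neishtadt's averaging scheme [13] and Moser's twist theorem [14]. Combining averaging with invariant curves is standard for rapid forcing (see, e.g., Ref. [15]). Here there are two obstacles. The frequency need not be large, and the Coulomb force does not become uniformly small. Moreover, the orbits near threshold have exponentially long periods. We overcome the first with a norm that is integrated over the laser cycle and weighted by the local depth of the potential. We overcome the second by keeping all losses polynomial in the period.

We answer three questions:

1) Which electrons remain trapped forever during the plateau?

2) What fraction of an atomic ensemble does the ramp-up place among them?

3) Are these electrons still bound after the ramp-down?

Section II states the results. Section III proves them, taking the three parts of the pulse in turn.

## II. Ionization threshold and survival probability

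We use the model of Ref. [5], with a carrier phase $\phi$:
$$
H=\frac{p^2}{2}+V(x)-E_0f(t)\,x\sin(\omega t+\phi),\qquad V(x)=-\frac{1}{\sqrt{1+x^2}}. \tag{1}
$$
We set
$$
T=\frac{2\pi}{\omega},\qquad \alpha=\frac{E_0}{\omega^2},\qquad \varepsilon=\frac{1}{\omega\alpha^{1/4}}=(E_0\omega^2)^{-1/4}.
$$
On the plateau $f=1$, and the KH variables [16]
$$
q=x+\alpha\sin(\omega t+\phi),\qquad v=p+\alpha\omega\cos(\omega t+\phi)
$$
obey $\dot q=v$ and $\dot v=-V'(q-\alpha\sin(\omega t+\phi))$. The KH energy is $\mathcal E=v^2/2-w(q)$, where
$$
w(q)=-\frac1{2\pi}\int_0^{2\pi}V(q-\alpha\sin s)\,ds=\frac1\pi\int_{-\alpha}^{\alpha}\frac{dz}{\sqrt{\alpha^2-z^2}\,\sqrt{1+(q-z)^2}}. \tag{2}
$$
Let $F$ be the map that advances $(q,v)$ by one period from the start of the plateau. It is an area-preserving diffeomorphism of the plane.

**Theorem 1 (threshold).** *There are absolute constants $c_*,C_*,C>0$ with the following property. Let $f\equiv1$, $\alpha\ge2$ and $1/\varepsilon\ge C_*\ln\alpha$, and put $\delta=e^{-c_*/\varepsilon}$. Then $\delta\le1/(10\alpha)$, and there is a smooth function $\mathcal E_*(q,v)$ with*
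$$
|\mathcal E_*-\mathcal E|\le C\varepsilon\,w(q)
$$
*such that:*

*(a) For each $\lambda\in[\delta,1/(10\alpha)]$, the map $F$ has an invariant Jordan curve $\Gamma_\lambda\subset\{\mathcal E_*<0\}$ that surrounds $\{\mathcal E_*\le-\lambda\}$. It encloses an area of at least $\lambda^{-1/2}$. Every trajectory starting inside it satisfies $|q(t)|\le C/\lambda$ for all $t$.*

*(b) For each $\lambda\in[\delta,\alpha^{-1/2}]$, every trajectory starting in $\{\mathcal E_*\ge\lambda\}$ satisfies $|v(t)|\ge\sqrt\lambda/2$ at all later times, and hence ionizes.*

The hypothesis holds at every fixed $\omega>0$ once $E_0$ is large. Taking $\lambda=\delta$, we find that the permanently trapped region has area at least
$$
\exp\!\big[\tfrac12c_*(E_0\omega^2)^{1/4}\big].
$$
Every electron inside $\Gamma_\delta$ is trapped, whether its motion is regular or chaotic.

We now fix $\omega$, $\phi$ and a ramp-up of duration $T_{\rm u}$, on which $f$ is bounded and nonzero almost everywhere. Let $\alpha\xi(t)$ be the trajectory of a free electron that starts at rest at the origin:
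$$
\ddot\xi=\omega^2f(t)\sin(\omega t+\phi),\qquad \xi(0)=\dot\xi(0)=0 .
$$
On the plateau,
$$
\xi(t)=-\sin(\omega t+\phi)+b+a\,(t-T_{\rm u}),
$$
which defines the drift $a$ and the displacement $b$ of the ramp.

The initial conditions have a bounded, compactly supported probability density $\rho(x,p)$. We assume that $\rho$ is continuous at $(x,0)$ for almost every $x$, and that $\bar\rho=\int\rho(x,0)\,dx>0$. An example is the uniform distribution on the negative-energy states with $|x|$ below a cutoff. Let $S(\alpha)$ be the probability that $x(t)$ remains bounded on an infinite plateau.

**Theorem 2 (survival law).** *If $a\ne0$, then $S(\alpha)=0$ for all large $\alpha$. If $a=0$, then as $\alpha\to\infty$,*
$$
S(\alpha)\sim
\begin{cases}
\dfrac{4\bar\rho}{(1-b^2)^{1/4}}\sqrt{\dfrac{\ln\alpha}{\pi\alpha}}, & |b|<1,\\[3mm]
\dfrac{2\sqrt2}{\alpha^{1/4}}\displaystyle\int\rho(x,0)\sqrt{W(bx)}\,dx, & |b|=1,\\[3mm]
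\dfrac{2\sqrt2\,\bar\rho}{(b^2-1)^{1/4}\sqrt\alpha}, & |b|>1,
\end{cases} \tag{3}
$$
*where*
$$
W(y)=\frac1{\pi\sqrt2}\int_0^\infty\frac{d\sigma}{\sqrt\sigma\,\sqrt{1+(\sigma+y)^2}} .
$$
*The same statements hold for the distance criterion on a finite plateau, that is, for the probability of $|x(T_{\rm u}+T_{\rm p})|\le R$, provided $R/\alpha\to\infty$ and $T_{\rm p}/(R\sqrt\alpha)\to\infty$.*

For a linear ramp lasting a whole number of cycles, $a=0$ and $b=-\sin\phi$. The pulse of Ref. [5], which has $\phi=0$, therefore gives
$$
S(\alpha)\sim4\bar\rho\sqrt{\frac{\ln\alpha}{\pi\alpha}} .
$$
Ionization is thus incomplete at every large amplitude, yet its probability tends to one. Choosing $\phi=\pm\pi/2$ raises the survival probability to order $\alpha^{-1/4}$.

Finally, take $\phi=0$, a linear ramp-up and ramp-down of fixed whole numbers of cycles, and a plateau of $n$ cycles. Let $S_{\rm en}(\alpha,n)$ be the probability that $p^2/2+V(x)<0$ after the pulse.

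**Theorem 3 (energy criterion).** *If $\alpha\to\infty$ and $N/\alpha^{3/2}\to\infty$, then*
$$
\frac1N\sum_{n=N+1}^{2N}S_{\rm en}(\alpha,n)=o\big(S(\alpha)\big).
$$

For most long plateaus, therefore, the ramp-down ionizes almost all of the electrons that survived the plateau.

## III. Analysis of stabilization at large amplitude

### A. Role of the plateau

In this subsection we prove Theorem 1. The letters $c$ and $C$ denote positive absolute constants, and $\asymp$ denotes equality up to such factors. By taking $C_*$ large, we may assume that $\varepsilon$ is as small as needed.

We measure time by $s=\omega t$ from the start of the plateau, and set $P=\alpha^{1/4}v$. The Hamiltonian becomes
$$
\varepsilon\Big[\frac{P^2}2+u(q,s)\Big],\qquad u=\alpha^{1/2}\,V(q-\alpha\sin(s+\phi)).
$$
The average of the bracket is $K_0=P^2/2-m(q)$, where $m=\alpha^{1/2}w$. Thus $K_0=\alpha^{1/2}\mathcal E$. We also use the local length scale
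$$
r(q)=1+\max(|q|-\alpha,0).
$$

#### 1. Size of the potential

Although $|u|$ reaches $\alpha^{1/2}$, its integral over a cycle is bounded.

**Lemma 1.** *Let $\alpha\ge2$.*

*(i) We have $m\le M_0$ for an absolute constant $M_0\ge1$, and $m\ge\alpha^{-1/2}/4$ for $|q|\le2\alpha$.*

*(ii) For $|q|\ge2\alpha$, we have $\alpha^{1/2}/(2|q|)\le m\le2\alpha^{1/2}/|q|$ and $-qm'\ge m/3$.*

*(iii) For real $q_0$, the function $u(\cdot,s)$ is holomorphic on the disc $|q-q_0|\le r(q_0)/4$, and is bounded there by $2|u(q_0,s)|$.*

*Proof.* Insert $\alpha^2-z^2\ge\alpha(\alpha-|z|)$ in Eq. (2). This bounds $m$ by a sum of two integrals of the form
$$
\frac1\pi\int_0^\infty\sigma^{-1/2}\big[1+(\sigma-y)^2\big]^{-1/2}d\sigma .
$$
The range $\sigma\le1$ contributes at most $2/\pi$. The range $\sigma\ge1$ is bounded uniformly in $y$ by Hölder's inequality with exponents $3$ and $3/2$. The lower bounds in (i) and (ii) follow from
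$$
w(q)\ge\frac1{1+\alpha+|q|}. \tag{4}
$$

For $q\ge2\alpha$, the number $y=q-\alpha\sin(s+\phi)$ lies in $[q/2,3q/2]$ and is at least $2$. Hence $|V(y)|\le2/q$, and $V'(y)/|V(y)|=y/(1+y^2)\ge1/(3q)$. Since $m$ is even, this proves (ii).

For (iii), let $y=q_0-\alpha\sin(s+\phi)$. Then $r(q_0)\le1+|y|\le\sqrt2\,|y\pm i|$. A displacement of size at most $r(q_0)/4$ therefore leaves each factor of $1+y^2=(y+i)(y-i)$ with at least half of its modulus. ∎

By (iii) and Cauchy's estimate, a trajectory with bounded momentum changes little in one cycle. Define $P_1$ by $(P_1-1)^2=2M_0+4$, $P_1>1$. If $|P(s_0)|\le P_1+1$ and $|s-s_0|\le2\pi$, then
$$
|q(s)-q(s_0)|\le C\varepsilon,\qquad |P(s)-P(s_0)|\le C\varepsilon\,m(q(s_0)). \tag{5}
$$

#### 2. An almost conserved energy

**Lemma 2.** *There is an absolute constant $c_1>0$ such that, for small $\varepsilon$ and with $\eta=e^{-c_1/\varepsilon}$, there is a smooth function $K=K_0+k$ on the plane satisfying*
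$$
|\partial_q^i\partial_P^jk|\le C_{ij}\,\varepsilon\,m\,r^{-i}. \tag{6}
$$
*On the strip $|P|\le P_1$,*
$$
|K\circ F-K|\le\eta\,\frac mr,\qquad \|F-\Phi_K^{2\pi\varepsilon}\|_{C^j}\le C_j\,\eta, \tag{7}
$$
*where $\Phi_K^\tau$ is the flow of $K$.*

*Proof.* We run Neishtadt's iteration [13] in an adapted norm. For real $q_0$ and $0<\sigma\le1$, let
$$
B_\sigma(q_0)=\{(q,P)\in\mathbb C^2:\ |q-q_0|<\sigma r(q_0)/4,\ |P|<P_1+4\sigma\}.
$$
For $g(q,P,s)$ holomorphic on the union of these sets and $2\pi$-periodic in $s$, put
$$
\|g\|_\sigma=\sup_{q_0}\frac1{m(q_0)}\int_0^{2\pi}\sup_{B_\sigma(q_0)}|g(\cdot,s)|\,ds .
$$
Averaging over $s$, denoted by $\langle\cdot\rangle$, does not increase this norm. The initial Hamiltonian is $\varepsilon(K_0+g_0)$ with $g_0=u+m$. Lemma 1(iii) gives $\|g_0\|_1\le8\pi$, and shows that $\nabla K_0$ is uniformly bounded on the sets $B_{7/8}(q_0)$.

Suppose that the Hamiltonian is $\varepsilon(K_j+g_j)$, where $K_j=K_0+k_j$ is independent of $s$ and $\langle g_j\rangle=0$. The function $\chi=\varepsilon\int_0^sg_j\,ds'$ is periodic in $s$, vanishes at $s=0$, and satisfies $|\chi|\le\varepsilon m(q_0)\|g_j\|_\sigma$ on $B_\sigma(q_0)$.

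We change variables by the time-one flow of $\chi$ at frozen $s$. If $\varepsilon\|g_j\|_\sigma\le cd^2$, Cauchy's estimate shows that this flow maps $B_{\sigma-d}(q_0)$ into $B_{\sigma-d/2}(q_0)$. The new Hamiltonian is
$$
\varepsilon(K_j+g_j)\circ\Phi_\chi^1-\int_0^1\partial_s\chi\circ\Phi^\tau_\chi\,d\tau=\varepsilon(K_j+\Delta_j),
$$
where
$$
\Delta_j=\int_0^1\{K_j+\tau g_j,\chi\}\circ\Phi_\chi^\tau\,d\tau .
$$
For $\sigma-d/2\le7/8$, Cauchy's estimate and $m\le M_0$ give
$$
\|\Delta_j\|_{\sigma-d}\le C\varepsilon\Big(\frac1d+\frac{\|k_j\|_\sigma+\|g_j\|_\sigma}{d^2}\Big)\|g_j\|_\sigma. \tag{8}
$$
We set $k_{j+1}=k_j+\langle\Delta_j\rangle$ and $g_{j+1}=\Delta_j-\langle\Delta_j\rangle$.

The first step, with $k_0=0$, $\sigma=1$ and $d=1/4$, gives $\|\Delta_0\|_{3/4}\le C'\varepsilon$. We then make $n=\lfloor c_0/\varepsilon\rfloor$ further steps with $d=1/(4n)$. As long as $\|k_j\|+\|g_j\|\le4C'\varepsilon$, the factor multiplying $\|g_j\|$ in Eq. (8) is at most $C(4c_0+64C'c_0^2)$.

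Choose $c_0$ so small that this factor is at most $1/4$ and that $\varepsilon\|g_j\|\le cd^2$ holds. Then $\|g_j\|$ is at least halved at each step. Summing the geometric series gives $\|k_j\|\le2C'\varepsilon$, so the assumed bound persists. The final Hamiltonian $\varepsilon(K_0+k+g)$ is real for real arguments and satisfies
$$
\|k\|_{1/2}\le C\varepsilon,\qquad \|g\|_{1/2}\le C\varepsilon\,2^{-n}.
$$

Cauchy's estimate gives Eq. (6) for $|P|\le P_1+1$. Each change of variables is the identity at $s=0$ and $s=2\pi$. Hence, on $|P|\le P_1$, the map $F$ is also the period map of the final Hamiltonian.

During one period, a trajectory starting at $q_0$ in this strip stays in $B_{1/4}(q_0)$. There
$$
\Big|\frac{dK}{ds}\Big|=\varepsilon|\{K,g\}|\le \frac{C\varepsilon}{r(q_0)}\sup_{B_{1/2}(q_0)}|g(\cdot,s)| .
$$
Integration gives the first bound in Eq. (7), for any fixed $c_1<c_0\ln2$ and small $\varepsilon$. The second follows from Gronwall's inequality on a complex ball of fixed radius around each real point, and then from Cauchy's estimate.

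Finally, we cut $k$ off smoothly in $P_1+\frac12\le|P|\le P_1+1$. This preserves Eqs. (6) and (7). ∎

We define $\mathcal E_*=\alpha^{-1/2}K$ and write $\hat\lambda=\alpha^{1/2}\lambda$. By Eq. (6), $|\mathcal E_*-\mathcal E|\le C\varepsilon w$.

The rest of the proof uses the inequalities $\delta\le\varepsilon$ and $\delta\le1/(10\alpha)$, and finitely many conditions of the form $\delta^{-A}\eta\le c$. The exponents $A$ are absolute and do not depend on $c_*$. To meet all of these, we take $c_*=c_1/(A+1)$ for the largest $A$ that occurs, so that $\delta^{-A}\eta=\delta$, and then take $C_*$ large.

#### 3. Escape above the threshold

Let $\tilde K=\min(K,1)$. By the choice of $P_1$, we have $K>1$ whenever $|P|\ge P_1-1$. If either $K(z)<1$ or $K(Fz)<1$, Eq. (5) therefore places $z$ in the strip $|P|\le P_1$. It follows that
$$
|\tilde K\circ F-\tilde K|\le\eta\,m/r\quad\text{on the whole plane}. \tag{9}
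$$

Let $z_j=(q_j,P^{(j)})=F^jz_0$, with $K(z_0)\ge\hat\lambda$ and $\delta\le\hat\lambda\le1$. Assume inductively that $\tilde K(z_j)\ge\hat\lambda/2$ for $j\le n$. Since $|k|\le m/2$,
$$
(P^{(j)})^2\ge\hat\lambda+m(q_j).
$$
If $|P^{(j)}|\le P_1+1$, Eq. (5) shows that $P$ changes by at most $|P^{(j)}|/2$ during the next cycle. Otherwise, the same equation shows that $|P|>P_1$ throughout that cycle. In both cases $P$ keeps its sign and $|P|\ge\hat\lambda^{1/2}/2$.

The points $q_0,\dots,q_n$ are thus monotone, with gaps of at least $\pi\varepsilon\hat\lambda^{1/2}$. By Lemma 1, $m/r\le M_0$ for $|q|\le2\alpha$, and $m/r\le4\alpha^{1/2}/q^2$ elsewhere. Hence
$$
\sum_{j\le n}\frac{m(q_j)}{r(q_j)}\le\frac{C\alpha}{\varepsilon\hat\lambda^{1/2}}\le C\delta^{-5/2}.
$$
Equation (9) now gives $\tilde K(z_{n+1})\ge\hat\lambda-C\eta\delta^{-5/2}\ge\hat\lambda/2$. This closes the induction and proves Theorem 1(b).

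#### 4. An invariant curve below the threshold

We use Moser's twist theorem [14] in the following form. There are an integer $\ell$ and a number $\kappa>0$ with this property. Suppose that an embedding of $(\mathbb R/\mathbb Z)\times[0,1]$ into the cylinder is within $\kappa$, in $C^\ell$, of a map
$$
(\theta,y)\mapsto(\theta+\beta+y,\ y),\qquad \beta\in\mathbb R .
$$
Suppose also that every simple closed curve around the annulus meets its image. Then the embedding has an invariant curve that is a graph over $\theta$, on which it is conjugate to an irrational rotation.

**Level curves.** We consider the levels $K=-h$ with
$$
\delta^2\le h\le\alpha^{-1/2}/8 .
$$
By Eq. (6), $\partial_P^2K=1+O(\varepsilon)$, and $\mu(q)=-\min_PK(q,P)$ equals $m(q)(1+O(\varepsilon))$. In particular, $\mu\ge\alpha^{-1/2}/5$ for $|q|\le2\alpha$. For $|q|\ge2\alpha$ we have $r\ge|q|/2$, so Lemma 1 and Eq. (6) give
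$$
\operatorname{sgn}(q)\,\partial_qK\asymp\frac{\alpha^{1/2}}{q^2},\qquad -\operatorname{sgn}(q)\,\mu'(q)\asymp\frac{\alpha^{1/2}}{q^2}. \tag{10}
$$
Each level is therefore a single closed curve. It consists of two graphs over an interval $[q_-,q_+]$ with $|q_\pm|\asymp\alpha^{1/2}/h$, and on it $|\partial_PK|\asymp(\mu-h)^{1/2}$.

Its period under the flow of $K$ is
$$
\Theta(h)\asymp\int_{q_-}^{q_+}\frac{dq}{\sqrt{\mu-h}}\asymp\alpha^{1/2}h^{-3/2}. \tag{11}
$$
For the upper bound, the range $|q|\le2\alpha$ contributes at most $C\alpha^{5/4}\le C\alpha^{1/2}h^{-3/2}$. On $[2\alpha,q_+]$, Eq. (10) gives $\mu-h\asymp\alpha^{1/2}(1/q-1/q_+)$, so this range contributes at most $C\alpha^{-1/4}q_+^{3/2}$. The left side is treated in the same way. For the lower bound, the part where $\mu\le3h/2$ lies in $|q|>2\alpha$ and has length $\asymp\alpha^{1/2}/h$.

On that part, $|\partial_qK|\ge ch^2\alpha^{-1/2}$. On the rest of the curve, $|\partial_PK|\ge ch^{1/2}$.

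**Angle variable.** Call a function *moderate* if it and its derivatives are bounded by powers of $1/\delta$, with exponents that depend only on the order of the derivative. Only finitely many derivatives will be needed. On the annulus filled by our levels, the derivatives of $K$ are bounded and $|\nabla K|\ge\delta^A$. The vector fields
$$
X=(\partial_PK,-\partial_qK),\qquad Y=-\nabla K/|\nabla K|^2
$$
are therefore moderate.

Let $z(h)$ be the point of the upper branch of the level at $q=0$. There $\partial_PK\ge c\alpha^{-1/4}$, so $z(h)$ is moderate. Put $\Psi(\tau,h)=\Phi_K^\tau(z(h))$ for $|\tau|\le2\Theta(h)$.

Gronwall's inequality would be useless over such long times, so we use the conservation of $K$ instead. Since $K(\Psi)=-h$, there is a scalar $\zeta(\tau,h)$ such that
$$
\partial_\tau\Psi=X(\Psi),\qquad \partial_h\Psi=Y(\Psi)+\zeta\,X(\Psi). \tag{12}
$$
Equating the mixed derivatives gives
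$$
\zeta(\tau,h)=\zeta(0,h)+\int_0^\tau Z(\Psi(\tau',h))\,d\tau',\qquad Z=\frac{(DX\,Y-DY\,X)\cdot X}{|X|^2}. \tag{13}
$$
Both $Z$ and $\zeta(0,h)$ are moderate.

If the $h$-derivatives of $\Psi$ up to order $j$ are bounded by powers of $1/\delta$, Eqs. (11) and (13) give the same for $\zeta$. Equation (12) then bounds the derivative of $\Psi$ of order $j+1$. By induction, and by the first equation in (12), $\Psi$ is moderate.

The period solves $q(\Psi(\Theta,h))=0$, and $\partial_\tau q\ge c\alpha^{-1/4}$ at that point. Hence $\Theta$ is moderate too. Moreover, $|\det D\Psi|=|\det(X,Y)|=1$. Thus $(\theta,h)$, with $\theta=\tau/\Theta(h)$ modulo $1$, is a moderate coordinate system with a moderate inverse.

By Eq. (7), for $2\delta^2\le h\le\alpha^{-1/2}/9$ the map $F$ takes the form
$$
(\theta,h)\mapsto(\theta+\nu(h),\,h)+O(\delta^{-A}\eta),\qquad \nu=\frac{2\pi\varepsilon}{\Theta}, \tag{14}
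$$
where the error is measured in $C^\ell$.

**Twist.** Let $\delta\le\hat\lambda\le\alpha^{-1/2}/10$. By Eq. (11), there is an absolute constant $M$ such that $\nu(\hat\lambda)\ge2\nu(\hat\lambda/M)$. The mean value theorem gives a point of $[\hat\lambda/M,\hat\lambda]$ where $\nu'\ge\delta^A$. Since $\nu''$ is moderate, after increasing $A$ we have $\nu'\ge\delta^A$ on a subinterval of length $\delta^A$.

Increasing $A$ again, we can choose a number $\beta$ and an integer $n\le\delta^{-A}$ such that $y=n(\nu(h)-\beta)$ covers $[-1,2]$ on this subinterval. In the variables $(\theta,y)$, Eq. (14) becomes
$$
(\theta,y)\mapsto\Big(\theta+\beta+\frac yn+f_1,\ y+f_2\Big),\qquad \|f_i\|_{C^\ell}\le\delta^{-A}\eta .
$$
For $y\in[0,1]$, the iterates satisfy
$$
y_j=y+\sum_{i<j}f_2(\theta_i,y_i),\qquad 
\theta_j=\theta+j\beta+\sum_{i<j}\Big[\frac{y_i}n+f_1(\theta_i,y_i)\Big].
$$
Induction on $j\le n$ shows that $y_j\in[-1,2]$ and that the derivatives of $(\theta_j,y_j)$ of orders $1$ to $\ell$ stay below $3$. Consequently $F^n$ is within $Cn\delta^{-A}\eta\le\kappa$, in $C^\ell$, of $(\theta+n\beta+y,\,y)$.

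A simple closed curve around the annulus meets its images under both $F$ and $F^n$. Otherwise, two nested Jordan curves would enclose the same area. Moser's theorem now gives an $F^n$-invariant curve $\Gamma_\lambda$ on which every orbit is dense. The curve $F(\Gamma_\lambda)$ has the same property and meets $\Gamma_\lambda$, so the two coincide.

The curve $\Gamma_\lambda$ surrounds $\{K\le-\hat\lambda\}$. Its interior is invariant and lies in $\{K\le-\hat\lambda/M\}$, where $|q|\le C/\lambda$. Equation (5) extends this bound to intermediate times.

Finally, Eq. (4) gives $w\ge5\lambda/2$ for $|q|\le1/(4\lambda)$. The rectangle $|q|\le1/(4\lambda)$, $|v|\le\sqrt\lambda$ therefore lies in $\{\mathcal E_*\le-\lambda\}$, and its area is $\lambda^{-1/2}$. This completes the proof of Theorem 1. ∎

### B. Role of the ramp-up

We now prove Theorem 2. From here on $\omega$ is fixed, and constants may depend on $\omega$, on the ramps and on $\rho$.

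The deviation $y=x-\alpha\xi(t)$ from free motion satisfies
$$
\ddot y=-V'(y+\alpha\xi(t)). \tag{15}
$$
Let $U_\alpha$ map $(x,p)$ at time $0$ to $(y,\dot y)$ at time $T_{\rm u}$. It preserves area. Since $|V'|\le1$, solutions issued from a compact set, forward or backward in time, remain in a compact set independent of $\alpha$. Let $|y|\le L$ on this set.

The zeros of $\xi$ form a null set, because $\ddot\xi$ vanishes almost everywhere on that set, whereas $f\sin(\omega t+\phi)\ne0$ almost everywhere. Dominated convergence then shows that the total impulse is small:
$$
\int_0^{T_{\rm u}}\sup_{|y|\le L}|V'(y+\alpha\xi(t))|\,dt\longrightarrow0 .
$$
Hence $U_\alpha$ tends to free flight, and
$$
U_\alpha^{-1}(y,\dot y)\longrightarrow(y-T_{\rm u}\dot y,\ \dot y)\quad\text{locally uniformly}. \tag{16}
$$

At the start of the plateau, $q=\alpha b+y$ and $v=\alpha a+\dot y$. If $a\ne0$, then $\mathcal E_*\ge\alpha^{-1/2}$ on the whole ensemble for large $\alpha$. Theorem 1(b) then gives complete ionization, for both the infinite and the finite plateau.

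Suppose that $a=0$. For the infinite plateau, take $\lambda=\delta$. For the finite plateau, take
$$
\lambda=\max\{\delta,\ 2C/R,\ (8R/T_{\rm p})^2\},
$$
with $C$ as in Theorem 1(a). In both cases $\lambda=o(1/\alpha)$.

Electrons with $\mathcal E_*\le-\lambda$ survive, and in the finite case they stay in $|x|\le R/2+\alpha\le R$. Electrons with $\mathcal E_*\ge\lambda$ ionize. In the finite case, they start from $|q|=O(\alpha)$ and $q$ moves by at least $4R$.

By Eq. (4), $w(\alpha b+y)\ge c/\alpha$ for $|y|\le L$. The surviving set therefore lies between two sets of the form
$$
|v|\le(1+o(1))\sqrt{2w(\alpha b+y)},
$$
uniformly in $|y|\le L$.

The density at the start of the plateau is $\rho\circ U_\alpha^{-1}$. By Eq. (16), for almost every $y$ it tends to $\rho(y,0)$ as $\alpha\to\infty$ and $v\to0$. Also, $w(\alpha b+y)\asymp w(\alpha b)\to0$ for $|y|\le L$, because $V(z+y)/V(z)$ is bounded above and below. We rescale $v$ by $\sqrt{2w(\alpha b+y)}$ and apply dominated convergence to obtain
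$$
S(\alpha)\sim2\int\rho(y,0)\sqrt{2w(\alpha b+y)}\,dy. \tag{17}
$$

It remains to evaluate Eq. (2) in the three regimes.

*The case $|b|<1$.* Let $|q|\le b_0\alpha$ with $b_0<1$. On the range $|z-q|\le(1-b_0)\alpha/2$, replace $(\alpha^2-z^2)^{-1/2}$ by its value at $z=q$. The replacement costs $O(1/\alpha)$, and the remaining range also contributes $O(1/\alpha)$. Thus, uniformly in $q$,
$$
w(q)=\frac{2\ln\alpha+O(1)}{\pi\sqrt{\alpha^2-q^2}}. \tag{18}
$$

*The case $|b|=1$.* Substitute $z=b(\alpha-\sigma)$, which gives
$$
\alpha^{1/2}w(\alpha b+y)=\frac1\pi\int_0^{2\alpha}\frac{d\sigma}{\sqrt{\sigma(2-\sigma/\alpha)}\,\sqrt{1+(\sigma+by)^2}} .
$$
The range $\sigma\ge\alpha$ contributes $O(\alpha^{-1/2})$. The rest tends to $W(by)$ by dominated convergence.

*The case $|b|>1$.* Here
$$
\alpha\,w(\alpha b+y)\longrightarrow\frac1{2\pi}\int_0^{2\pi}\frac{ds}{|b-\sin s|}=\frac1{\sqrt{b^2-1}} .
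$$

Inserting these three limits in Eq. (17) yields Eq. (3). ∎

For the linear ramp $f=t/T_{\rm u}$, direct integration gives
$$
\xi=-\frac t{T_{\rm u}}\big[\sin(\omega t+\phi)+\sin\phi\big]-\frac2{\omega T_{\rm u}}\big[\cos(\omega t+\phi)-\cos\phi\big].
$$
If $T_{\rm u}$ is a multiple of $T$, then $a=0$ and $b=-\sin\phi$, in agreement with the free-electron calculation of Ref. [5]. The enhancement at $\phi=\pm\pi/2$ occurs because the ramp then deposits the ensemble in one of the two KH wells, whose depth is of order $\alpha^{-1/2}$.

### C. Role of the ramp-down

We now take the pulse of Theorem 3. Equation (15) holds throughout this pulse, and $(y,\dot y)=(q,v)$ on the plateau. By time reversal of the ramp-up calculation, $\xi=\dot\xi=0$ at the end of the pulse, so that $(y,\dot y)=(x,p)$ there.

For a fixed plateau length, the argument leading to Eq. (16) applies to the entire pulse. It shows that $S_{\rm en}(\alpha,n)$ tends to a positive limit, namely the probability of negative energy after free flight. This is the classical counterpart of a result of Ref. [11]. Long plateaus behave differently.

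*Proof of Theorem 3.* Let $w_0=w(0)$, so that $S(\alpha)\asymp\sqrt{w_0}$ and $\alpha w_0\to\infty$. At the start of the plateau, the ensemble has a bounded density supported in $|q|\le L$. Fix $\vartheta\in(0,1)$ and put
$$
G=\{|q|\le L,\ \ \mathcal E_*\le-1/(10\alpha),\ \ |v|\ge\vartheta\sqrt{w_0}\}.
$$
We divide the electrons into three groups.

*Electrons with $\mathcal E_*\ge1/\alpha$.* By Theorem 1(b), they keep $|v|\ge\alpha^{-1/2}/2$. After more than $N$ cycles they are moving outward at a distance much larger than $\alpha$. During the ramp-down, the force in Eq. (15) is $o(\alpha^{-2})$. Their final kinetic energy is at least $(1-o(1))/(8\alpha)$, and their potential energy is $o(1/\alpha)$. They do not contribute to $S_{\rm en}$.

*Other electrons outside $G$.* These have either $|v|<\vartheta\sqrt{w_0}$ or $|\mathcal E_*|\le1/\alpha$. The second condition forces $|v|=(1+o(1))\sqrt{2w_0}$. Their total probability is at most $(C\vartheta+o(1))\sqrt{w_0}$.

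*Electrons in $G$.* These stay inside $\Gamma_{1/(10\alpha)}$, where $|q|\le C\alpha$ and $|v|\le C$. Let $\Omega$ be the set of points inside this curve that the ramp-down sends to negative energy. The ramp-down preserves area and maps $\Omega$ into $\{p^2/2+V(x)<0,\ |x|\le C\alpha\}$. Hence
$$
\operatorname{area}(\Omega)\le C\sqrt\alpha. \tag{19}
$$

We next bound how often an orbit can visit $G$. Follow an orbit from a point $(q_0,v_0)$ of $G$, for at most $\alpha^2$ cycles and while $|q|\le\alpha/2$. By Eq. (7), $\mathcal E_*$ changes by $o(1/\alpha)$. At stroboscopic times, therefore,
$$
\tfrac12v^2=\tfrac12v_0^2+w(q)-w(q_0)+o(w_0).
$$
By Eq. (18), $(1-o(1))w_0\le w(q)\le2w_0$ and $w(q_0)\sim w_0$. It follows that $\vartheta^2w_0/2\le v^2\le Cw_0$ for large $\alpha$. By Eq. (5), $v$ changes by only $O(w_0)$ within a cycle, so it keeps its sign.

The electron thus moves monotonically to $|q|=\alpha/2$. This takes at least $c\alpha/\sqrt{w_0}$ cycles, and fewer than $\alpha^2$. At most $C/(\vartheta\sqrt{w_0})$ of these cycles begin in $|q|\le L$. Since $N\ge\alpha/\sqrt{w_0}$, any orbit visits $G$ at most $CN/(\vartheta\alpha)$ times in $N$ consecutive cycles.

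By area preservation and Eq. (19), the averaged contribution of $G$ is at most
$$
\frac{\|\rho\|_\infty}N\int_\Omega\#\{N<n\le2N:\ F^{-n}z\in G\}\,dz\le\frac{C}{\vartheta\sqrt\alpha}=o(\sqrt{w_0}).
$$

Adding the three groups, the upper limit of the ratio in Theorem 3 is at most $C\vartheta$. Since $\vartheta$ is arbitrary, the theorem follows. ∎

## IV. Conclusion

At large amplitude, the plateau separates trapped from ionizing electrons with exponential accuracy in a corrected KH energy. The separation is permanent, because an invariant curve encloses the whole KH well apart from an exponentially thin layer of energies. This proves the growth of the trapping region observed in Ref. [5], and shows that it is faster than any power of $E_0$.

The growth does not increase the survival of an atomic ensemble after a ramp-up of fixed shape. The trapped region gains area by extending in position, while it narrows in velocity. The survival probability after a long plateau then tends to zero according to Eq. (3), with an exponent that the carrier phase can change. The decrease of ionization found in Ref. [5] at moderate amplitudes therefore cannot continue indefinitely for long plateaus. In the same limit the ramp-down becomes decisive, and the energy criterion counts only a vanishing fraction of the electrons retained by the distance criterion.

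These results concern the classical one-dimensional model in the dipole approximation. We have not evaluated $c_*$ and $C_*$, so the theorems make no claim about the particular amplitudes simulated in Ref. [5]. We have also not proved that the exponent $1/4$ in the width of the threshold layer is optimal. The asymptotics in Theorems 2 and 3 do not depend on that question.
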